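\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{Discrepancy of algebraic sets: a power saving independent of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adibelli and Tomon showed that any $n$ points in real space can be colored red and blue so that all algebraic sets of dimension at most $D$ and degree at most $k$ have discrepancy $O_{D,k}(n^{\frac12-\frac1{2(D+1)}-\eps})$. Their $\eps$ is of order $D^{-2}\binom{D+1+k}{k}^{-1}$, so it vanishes as the degree grows. We prove that one can take
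$$\eps=\frac{1}{2(D+1)(3D+2)}$$
for every $k$. The proof reduces the problem to plane curves, one dimension at a time, and it also gives a power saving for complex point sets. In addition, we remove the logarithmic factor from their lower bound, and we show that the worst-case discrepancy of $n$ points with respect to planes in $\R^3$ is $\Theta(n^{1/4})$.
\end{abstract}

\section{Introduction}

Combinatorial discrepancy asks for a two-coloring of a finite set that is nearly balanced on every member of a given family. For a finite set $X$ and a family $\mathcal R$ of sets, it is defined by
$$\disc(X,\mathcal R)=\min_{\chi:X\to\{-1,1\}}\ \max_{R\in\mathcal R}\Big|\sum_{x\in X\cap R}\chi(x)\Big|.$$
For $n$ points and half-spaces in $\R^d$, the worst case is $\Theta(n^{\frac12-\frac1{2d}})$, by results of Alexander \cite{Al} and Matou\v{s}ek \cite{Ma}. For lines in the plane, Chazelle and Lvov \cite{ChL} found the worst case to be $\tilde\Theta(n^{1/6})$, far below the value $n^{1/4}$ for half-planes. (A tilde hides powers of $\log n$.)

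Adibelli and Tomon \cite{AT} asked what happens in higher dimensions and degrees. Let $\mathcal H_d$ be the family of hyperplanes in $\R^d$. Let $\mathcal A_{D,k}$ be the family of affine algebraic sets of dimension at most $D$ and degree at most $k$, in an ambient space of any dimension.

\begin{problem}[\cite{AT}]\label{prob}
How large can $\disc(X,\mathcal H_d)$ and $\disc(X,\mathcal A_{D,k})$ be for a set $X$ of $n$ real points?
\end{problem}

The dual shatter bound of Matou\v{s}ek, Welzl and Wernisch \cite{MWW} gives $\disc(X,\mathcal A_{D,k})=\tilde O(n^{\frac12-\frac1{2(D+1)}})$. We call any decrease of this exponent a \emph{saving}. Our main result, Theorem~\ref{thm:main}, is a saving that does not depend on $k$.

\subsection{Lower bounds}

The construction of \cite{AT} has discrepancy $\Omega_d(n^{\frac12-\frac1{d+1}}/\log n)$ with respect to hyperplanes. A closer look at its singular values shows that the logarithm is unnecessary.

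\begin{theorem}\label{thm:lower}
For all $d\ge2$ and $n\ge 1$, there is an $n$-element set $X\subset\R^d$ with $\disc(X,\mathcal H_d)=\Omega_d(n^{\frac12-\frac1{d+1}})$.
\end{theorem}

Since $\mathcal H_{D+1}\subset\mathcal A_{D,k}$, the exponent for $\mathcal A_{D,k}$ is at least $\frac12-\frac1{D+2}$.

\subsection{Upper bounds}

The main upper bound of \cite{AT} is a saving of order $D^{-2}\binom{D+1+k}{k}^{-1}$. The binomial coefficient is the dimension of the space of polynomials of degree at most $k$ in $D+1$ variables. It enters when one counts the hypersurfaces determined by the points of one cell in a polynomial partition. We remove this factor.

\begin{theorem}\label{thm:main}
Let $D,k\ge1$, and let $X\subset\R^d$ have $n$ elements. Then
$$\disc(X,\mathcal A_{D,k})=O_{D,k}\Big(n^{\frac12-\frac{1}{2(D+1)}-\frac{1}{2(D+1)(3D+2)}}\Big)=O_{D,k}\Big(n^{\frac12-\frac{3}{6D+4}}\Big).$$
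\end{theorem}

The first few exponents are as follows, for every $k$.
\begin{center}
\begin{tabular}{l|cccc}
$D$ & $1$ & $2$ & $3$ & $4$\\ \hline
limit of the upper bound of \cite{AT} as $k\to\infty$ & $1/4$ & $1/3$ & $3/8$ & $2/5$\\
Theorem~\ref{thm:main} & $1/5$ & $5/16$ & $4/11$ & $11/28$\\
lower bound & $1/6$ & $1/4$ & $3/10$ & $1/3$
\end{tabular}
\end{center}

The case $D=1$ follows quickly from the point-curve incidence bound of Sharir and Zahl \cite{SZ}. The new step is Lemma~\ref{lem:raise}. It turns an exponent $\frac12-\frac1{2\theta}$ in dimension $D-1$ into the exponent $\frac12-\frac1{2(\theta+1)}$ in dimension $D$, and the degree affects only the implied constant. Instead of partitioning space, we split the points along those members of the family that contain many of them. On each part the problem loses a dimension, and on the leftover points every range is small.

The use of the $\gamma_2$-norm, and of induction on $D$ through B\'ezout's theorem, follows \cite{AT}. Restricting to a rich variety in order to lower the dimension is a familiar device in incidence geometry; see for example \cite{AS,MST}.

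The induction step does not use the ordering of the reals. Starting it from the incidence bound of Sheffer, Szab\'o and Zahl \cite{SSZ}, we extend the power saving of \cite{AT} to complex points.

\begin{theorem}\label{thm:complex}
For all $D,k\ge1$ there is $\eps=\eps(D,k)>0$ such that every $n$-element set $X\subset\C^d$ satisfies $\disc(X,\mathcal A_{D,k})=O_{D,k}(n^{\frac12-\frac1{2(D+1)}-\eps})$.
\end{theorem}

For $k=1$ and small $D$, the special bounds of \cite{AT} for hyperplanes are better than Theorem~\ref{thm:main}. For instance, they place the exponent for planes in $\R^3$ between $1/4$ and $2/7$. In this case we find the exact order of magnitude.

\begin{theorem}\label{thm:planes}
The maximum of $\disc(X,\mathcal H_3)$ over $n$-element sets $X\subset\R^3$ is $\Theta(n^{1/4})$.
\end{theorem}

We do not solve Problem~\ref{prob} in general. We expect the exponent $\frac12-\frac1{D+2}$ to be correct for every $k$. That would be a saving of order $D^{-1}$, while ours has order $D^{-2}$. Even with the best possible bound for curves, Lemma~\ref{lem:raise} would only give the exponent $\frac12-\frac1{2D+1}$, so closing the gap for $D\ge2$ needs a further idea.

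\section{Preliminaries}

\subsection{Discrepancy and factorization norms}

The rows of an incidence matrix correspond to ranges, and its columns to points. For a real matrix $M$, let $\gamma_2(M)$ be the minimum of $\|U\|_{\rm row}\|V\|_{\rm col}$ over all factorizations $M=UV$. Here $\|\cdot\|_{\rm row}$ and $\|\cdot\|_{\rm col}$ denote the largest Euclidean length of a row and of a column. This defines a norm, which is unchanged by transposing, by repeating rows, and by adding zero rows or columns.

\begin{theorem}[Matou\v{s}ek, Nikolov, Talwar \cite{MNT}]\label{thm:MNT}
A system of $m$ sets with incidence matrix $M$ has discrepancy $O(\gamma_2(M)\sqrt{\log(m+1)})$.
\end{theorem}

We need three standard estimates, which also appear in similar form in \cite{AT}.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item[(a)] $\gamma_2(M)\le\|M\|_{\rm row}$.
\item[(b)] If $M$ is a zero-one matrix and every submatrix has a row or a column with at most $t$ ones, then $\gamma_2(M)\le2\sqrt t$.
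\item[(c)] If $M=(M_1\ \cdots\ M_q)$, then $\gamma_2(M)\le\sqrt q\,\max_i\gamma_2(M_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $V$ to be the identity. For (b), delete sparse rows and columns one by one. This writes $M$ as the sum of a matrix with at most $t$ ones per row and a matrix with at most $t$ ones per column, so (a) applies. For (c), choose $M_i=U_iV_i$ with $\|U_i\|_{\rm row}\le\gamma_2(M_i)$ and $\|V_i\|_{\rm col}\le1$. Take $U=(U_1\ \cdots\ U_q)$, and let $V$ be block diagonal with blocks $V_i$.
\end{proof}

\subsection{Algebraic sets}

Algebraic sets are subsets of $\C^d$, and dimension means complex dimension. The degree of an algebraic set is the sum of the degrees of its irreducible components. These are the conventions of \cite{AT}, except that we do not require the sets to be defined over $\R$. We use the following facts; see Heintz \cite{He}.
\begin{itemize}
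\item B\'ezout's inequality: $\deg(V\cap W)\le\deg V\cdot\deg W$. If $S$ is irreducible and $S\not\subset V$, then $\dim(S\cap V)<\dim S$.
\item The closure of a linear image of $V$ has dimension at most $\dim V$ and degree at most $\deg V$.
\item A set of degree at most $k$ is the common zero set of polynomials of degree at most $k$.
\end{itemize}

Throughout, $\F$ is $\R$ or $\C$. The next lemma is a variant of the projection lemma of \cite{AT}.

\begin{lemma}\label{lem:proj}
Let $X\subset\F^d$ and $\mathcal V\subset\mathcal A_{D,k}$ be finite. There is a linear map $\pi:\F^d\to\F^{D+1}$, injective on $X$, with the following property. For each $V\in\mathcal V$, some nonzero polynomial $P_V$ over $\F$ of degree at most $2k$ satisfies
$$x\in V\iff P_V(\pi(x))=0\qquad\text{for all }x\in X.$$
\end{lemma}

\begin{proof}
If $d\le D+1$, let $\pi$ be the inclusion. Otherwise, consider the following subsets of the space $\mathbb P^{d-1}(\C)$ of directions:
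\begin{itemize}
\item the directions $[x-x']$ for distinct $x,x'\in X$;
\item the points at infinity of each $V\in\mathcal V$;
\item the closure of $\{[v-x]:v\in V\}$, for each $V\in\mathcal V$ and $x\in X\setminus V$.
\end{itemize}
Their union has dimension at most $D$, so a generic projective subspace of dimension $d-D-2$ misses it. Real subspaces are Zariski dense in the Grassmannian, so we can choose this subspace to be real. Let $\pi$ be a real linear map with the corresponding kernel. Then $\pi$ is injective on $X$, each $\pi(V)$ is closed, and $\pi(x)\notin\pi(V)$ for $x\in X\setminus V$.

In either case, $\pi(V)$ is a proper algebraic subset of $\C^{D+1}$ cut out by polynomials of degree at most $k$. A generic linear combination $P$ of these polynomials is nonzero and vanishes at no point of $\pi(X\setminus V)$. Take $P_V=P$ if $\F=\C$, and $P_V=P\overline P$ if $\F=\R$.
\end{proof}

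\begin{lemma}\label{lem:traces}
If $X\subset\F^d$ has $n$ elements, then there are at most $(n+1)^{O_{D,k}(1)}$ different sets $X\cap V$ with $V\in\mathcal A_{D,k}$.
\end{lemma}

\begin{proof}
Choose one $V$ for each such set, and apply Lemma~\ref{lem:proj}. Let $w(x)$ be the vector of all $L=\binom{D+1+2k}{2k}$ monomials of degree at most $2k$, evaluated at $\pi(x)$. Since $P_V(\pi(x))$ is linear in $w(x)$, a point $x\in X$ lies in $V$ if and only if $w(x)$ lies in the span of $w(X\cap V)$. So $X\cap V$ is determined by at most $L$ of its points.
\end{proof}

\section{Lower bounds}

We use the matrix and the Fourier decomposition of \cite{AT}, and show that a constant fraction of the singular values are large. Such information gives a large determinant, as in \cite{ChL,La}. We then apply the following result.

\begin{theorem}[Lov\'asz, Spencer, Vesztergombi \cite{LSV}]\label{thm:LSV}
If the incidence matrix of $X$ and $\mathcal R$ has a $j\times j$ submatrix $B$, then $\disc(Y,\mathcal R)\ge\frac12|\det B|^{1/j}$ for some $Y\subset X$.
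\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $n$ is large. Put $r=d-1$ and $m=\lfloor(n/4r)^{1/(d+1)}\rfloor$, and choose a prime $p$ with $2rm^2<p<4rm^2$. Let
$$Q=\{0,\dots,m-1\}^r\times\{0,\dots,p-1\},\qquad N=|Q|\le n.$$
Let $M$ be the $Q\times Q$ zero-one matrix with a one in position $((a,b),(x,y))$ exactly when $y\equiv\langle a,x\rangle+b\pmod p$. As $0\le\langle a,x\rangle+b<2p$, we have $M=M_1+M_2$. Here $M_1$ and $M_2$ are the incidence matrices of $Q$ with the hyperplanes $y=\langle a,x\rangle+b$ and $y=\langle a,x\rangle+b-p$, respectively.

For $s\in\mathbb Z/p\mathbb Z$, put $\phi_s(y)=e^{2\pi i sy/p}$, and let $B_s$ be the $m\times m$ matrix $(\phi_s(uv))_{0\le u,v<m}$. Then $M(z\otimes\phi_s)=(B_s^{\otimes r}z)\otimes\phi_s$ for every vector $z$. Hence $M$ is unitarily equivalent to $\bigoplus_sB_s^{\otimes r}$. We have $\tr(B_sB_s^*)=m^2$ and
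$$\sum_s\tr\big((B_sB_s^*)^2\big)=\sum_{u,u',v,v'}\sum_s\phi_s\big((u-u')(v-v')\big)\le2pm^3.$$
So for at least half of the values of $s$, the singular values of $B_s$ satisfy $\sum\sigma^2=m^2$ and $\sum\sigma^4\le4m^3$. Those with $\sigma^2\ge m/2$ contribute at least $m^2/2$ to the first sum. By Cauchy--Schwarz, there are at least $m/16$ of them. Therefore the number $J$ of singular values of $M$ that are at least $(m/2)^{r/2}$ satisfies
$$J\ge\frac p2\Big(\frac m{16}\Big)^r=\Omega_d(N).$$

Let $j=\lceil J/2\rceil$, and write $\sigma_j$ for the $j$-th largest singular value. Weyl's inequality gives $\sigma_{2j-1}(M)\le\sigma_j(M_1)+\sigma_j(M_2)$. Thus $\sigma:=\sigma_j(M_i)\ge\frac12(m/2)^{r/2}$ for some $i\in\{1,2\}$. By the Cauchy--Binet formula, the squares of the $\binom Nj^2$ minors of order $j$ of $M_i$ sum to at least $\sigma^{2j}$. So some $j\times j$ submatrix $B$ has
$$|\det B|^{1/j}\ge\sigma\binom Nj^{-1/j}\ge\frac{\sigma j}{eN}=\Omega_d(m^{r/2})=\Omega_d\big(n^{\frac12-\frac1{d+1}}\big).$$
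Theorem~\ref{thm:LSV} gives a subset of $Q$ with discrepancy of this order with respect to the hyperplanes of $M_i$. Enlarge it to $n$ points by adding points that lie on none of these hyperplanes.
\end{proof}

\section{Upper bound --- Planes}

In this section we prove Theorem~\ref{thm:planes}. Its lower bound is the case $d=3$ of Theorem~\ref{thm:lower}. For the upper bound we use three known results.
\begin{itemize}
\item \emph{Szemer\'edi--Trotter} \cite{SzT}. Given $n$ real points and $s\ge2$, there are $O(n^2/s^3+n/s)$ lines containing at least $s$ of them.
\item \emph{Beck} \cite{Be}. If no line contains more than half of $s$ points in the plane, then they determine $\Omega(s^2)$ lines.
\item \emph{Lovett--Meka} \cite{LM}. Let $v_1,\dots,v_m\in\R^n$ and $x\in[-1,1]^n$, and let $c_j\ge0$ satisfy $\sum_je^{-c_j^2/16}\le n/16$. Then some $x'\in[-1,1]^n$ has at least $n/2$ coordinates in $\{-1,1\}$ and satisfies $|\langle v_j,x'-x\rangle|\le c_j\|v_j\|_2$ for all $j$. (The statement in \cite{LM} allows an arbitrarily small error in these coordinates, which compactness removes.)
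\end{itemize}

\begin{lemma}\label{lem:round}
Let $Y\subset\R^3$ have $n$ points, and let $x\in[-1,1]^Y$. There is $x'\in[-1,1]^Y$, with at least $n/2$ coordinates in $\{-1,1\}$, such that $\big|\sum_{y\in Y\cap H}(x'_y-x_y)\big|=O(n^{1/4})$ for every plane $H$.
\end{lemma}

\begin{proof}
For a plane $H$, start from the set $Y\cap H$. While some line in $H$ contains more than half of the remaining points, delete the points on that line. This uses distinct lines $\ell_1,\dots,\ell_t$ with $t\le1+\log_2n$. It leaves a set $R_H$, which is either empty or has at most half of its points on any line. Two lines share at most one point, so
\begin{equation}\label{eq:peel}
\mathbf 1_{Y\cap H}=\mathbf 1_{R_H}+\sum_{i=1}^t\mathbf 1_{Y\cap\ell_i}-e_H,\qquad\text{where }\|e_H\|_1\le t^2.
\end{equation}

The following count is due to Elekes and T\'oth \cite{ET} when $R_H=Y\cap H$, and their argument applies to subsets as well.

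\begin{claim}
For $s\ge2$, there are $O(n^3/s^4+n^2/s^2)$ planes $H$ with $|R_H|\ge s$.
\end{claim}

\begin{proof}
Call a plane $H$ \emph{rich at} $o\in Y\cap H$ if it contains at least $\max(2,cs)$ of the lines joining $o$ to other points of $Y$. By Beck's theorem, for a small absolute constant $c>0$, every plane with $|R_H|\ge s$ is rich at $cs$ or more points. For fixed $o$, the lines and planes through $o$ form a real projective plane. So by Szemer\'edi--Trotter, only $O(n^2/s^3+n/s)$ planes are rich at $o$. Summing over $o$ and dividing by $cs$ proves the claim.
\end{proof}

Consider two families: the nonempty sets $R_H$, with parameter $\sigma=n^{1/2}$, and the sets $Y\cap\ell$ with $\ell$ a line and $|Y\cap\ell|\ge2$, with parameter $\sigma=n^{1/3}$. Put $\psi(z)=z+z^4$. In each family, the number of sets of size at least $s$ is $O(n\psi(\sigma/s))$ for all $s>0$.

Let $B$ be a large constant. Give a set $F$ the threshold $c_F=0$ if $|F|>B\sigma$, and $c_F=B\sqrt{\sigma/|F|}$ otherwise. Grouping the sets by size, with $2^{-j-1}B\sigma<|F|\le2^{-j}B\sigma$ in group $j$, we get for each family
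$$\sum_Fe^{-c_F^2/16}\le O(n)\Big(\psi(1/B)+\sum_{j\ge0}\psi(2^{j+1}/B)\,e^{-B2^j/16}\Big)\le\frac n{32}.$$
Apply the Lovett--Meka theorem to the indicator vectors of both families together. The sum of $x'-x$ is then $O(n^{1/4})$ in absolute value on every $R_H$, and $O(n^{1/6})$ on every line. By \eqref{eq:peel}, its absolute value on a plane is $O(n^{1/4}+tn^{1/6}+t^2)=O(n^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Start with $x=0$, and repeatedly apply Lemma~\ref{lem:round} to the points whose value is not yet $\pm1$. Their number at least halves each time. So the final coloring has discrepancy $\sum_{i\ge0}O((n/2^i)^{1/4})=O(n^{1/4})$.
\end{proof}

\section{Upper bound --- Algebraic sets}

Fix $\F\in\{\R,\C\}$. Let $f_{D,k}(n)$ be the supremum of $\gamma_2(M)$ over all incidence matrices $M$ of at most $n$ points of $\F^d$ and finitely many members of $\mathcal A_{D,k}$, where $d$ is arbitrary. We bound $f_{1,k}$ first, and then raise the dimension.

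\subsection{Curves}

In this subsection, a \emph{$K$-curve} is an infinite subset of $\F^2$ that is the zero set of an irreducible polynomial over $\F$ of degree at most $K$, where $K\ge2$. Two distinct $K$-curves share at most $K^2$ points. Let $I$ be the number of incidences between $a$ points and $b$ distinct $K$-curves, and let $\delta>0$ be arbitrary.

For $\F=\R$, the curves belong to a family of dimension $s=\binom{K+2}2-1$. Sharir and Zahl \cite[Theorem~1.3]{SZ} proved that
$$I=O_{K,\delta}\Big(a^{\frac{2s}{5s-4}}b^{\frac{5s-6}{5s-4}+\delta}+a^{2/3}b^{2/3}+a+b\Big).$$
For $\F=\C$, any $t=K^2+1$ points lie on at most one of the curves. Sheffer, Szab\'o and Zahl \cite{SSZ} proved that
$$I=O_{K,\delta}\Big(a^{\frac t{2t-1}+\delta}b^{\frac{2t-2}{2t-1}}+a+b\Big).$$
Note that $\frac{7s-6}{5s-4}<\frac75$ and $\frac{3t-2}{2t-1}<\frac32$. Choosing $\delta$ small, we obtain an exponent $\tau=\tau(K)>1$ such that
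\begin{equation}\label{eq:inc}
I=O_K(a^\tau)\text{ whenever }b\le a,\qquad\text{where }\tau<\tfrac75\text{ for }\F=\R\text{ and }\tau<\tfrac32\text{ for }\F=\C.
\end{equation}

\begin{lemma}\label{lem:curves}
For every $k$ there is $\theta\ge1$ with $f_{1,k}(n)=O_k(n^{\frac12-\frac1{2\theta}})$, where $\theta<5/3$ if $\F=\R$, and $\theta<2$ if $\F=\C$.
\end{lemma}

\begin{proof}
Put $K=2k$. By Lemma~\ref{lem:proj}, we may assume that the points lie in $\F^2$, and that each row of $M$ is given by the zero set of a nonzero polynomial $P$ over $\F$ of degree at most $K$. Factor $P$ over $\F$. Its zero set is the union of at most $K$ distinct $K$-curves and a finite set. The finite set has $O_K(1)$ points, because a real plane curve of degree at most $K$ has $O_K(1)$ connected components.

For $i=1,\dots,K$, let $N_i$ be the matrix whose row $P$ records the points on the $i$-th of these curves, and is zero if there is no such curve. In row $P$, the matrix $M-\sum_iN_i$ can be nonzero only on the finite set and at points lying on two of the curves. So each of its rows has $O_K(1)$ nonzero entries, all of absolute value at most $K$. By Lemma~\ref{lem:gamma}(a), its $\gamma_2$-norm is $O_K(1)$.

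Delete the zero rows and repeated rows of $N_i$, and consider a submatrix with $a\le n$ columns and $b$ rows. If $b\le a$, then by \eqref{eq:inc} some column has $O_K(a^{\tau-1})$ ones. If $b>a$, then \eqref{eq:inc} applied to any $a$ of the rows gives a row with $O_K(a^{\tau-1})$ ones. By Lemma~\ref{lem:gamma}(b), $\gamma_2(N_i)=O_K(n^{(\tau-1)/2})$. Summing over $i$ proves the lemma with $\theta=1/(2-\tau)$.
\end{proof}

\subsection{Raising the dimension}

\begin{lemma}\label{lem:raise}
For all positive integers $D,k,n,u$,
\begin{equation}\label{eq:rec}
f_{D,k}(n)\le\sqrt{ku}+\sqrt{\frac nu}\,\big(f_{D-1,k^2}(u)+1\big).
\end{equation}
In particular, if $\theta\ge1$ and $f_{D-1,k^2}(n)=O_{D,k}(n^{\frac12-\frac1{2\theta}})$, then $f_{D,k}(n)=O_{D,k}(n^{\frac12-\frac1{2(\theta+1)}})$.
\end{lemma}

\begin{proof}
Let $M$ be the incidence matrix of a set $X\subset\F^d$ of at most $n$ points and a finite family $\mathcal V\subset\mathcal A_{D,k}$. Let $\mathcal S$ be the set of all irreducible components of members of $\mathcal V$.

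We partition $X$ greedily. At step $i$, if some $S_i\in\mathcal S$ contains at least $u$ of the remaining points, remove a set $X_i\subset S_i$ of exactly $u$ of them. The process stops after $q\le n/u$ steps, and we let $X_0$ be the set of leftover points. Write $M_i$ for the submatrix of $M$ formed by the columns in $X_i$.

\begin{claim}
$\gamma_2(M_0)\le\sqrt{ku}$.
\end{claim}

\begin{proof}
Each $V\in\mathcal V$ has at most $k$ components, and each of them contains fewer than $u$ points of $X_0$. So every row of $M_0$ has at most $ku$ ones, and Lemma~\ref{lem:gamma}(a) applies.
\end{proof}

\begin{claim}
$\gamma_2(M_i)\le f_{D-1,k^2}(u)+1$ for $1\le i\le q$.
\end{claim}

\begin{proof}
Write $M_i=M_i'+M_i''$, where $M_i'$ keeps the rows $V$ with $S_i\subset V$, and $M_i''$ keeps the other rows. Each row of $M_i'$ consists entirely of ones or entirely of zeros, so $\gamma_2(M_i')\le1$.

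Suppose that $S_i\not\subset V$. As $S_i$ is irreducible, $S_i\cap V$ has dimension at most $D-1$. By B\'ezout's inequality, it has degree at most $k^2$. Since $X_i\subset S_i$, we have $X_i\cap V=X_i\cap(S_i\cap V)$. Hence, apart from zero rows, $M_i''$ is an incidence matrix of $u$ points and members of $\mathcal A_{D-1,k^2}$.
\end{proof}

By the triangle inequality and Lemma~\ref{lem:gamma}(c),
$$\gamma_2(M)\le\gamma_2(M_0)+\sqrt q\,\max_{1\le i\le q}\gamma_2(M_i),$$
where the second term is absent if $q=0$. This proves \eqref{eq:rec}.

For the last assertion, take $u=\lceil n^{\theta/(\theta+1)}\rceil$. Since $\theta\ge1$, we have $f_{D-1,k^2}(u)+1=O_{D,k}(u^{\frac12-\frac1{2\theta}})$. So \eqref{eq:rec} gives
$$f_{D,k}(n)=O_{D,k}\big(u^{\frac12}+n^{\frac12}u^{-\frac1{2\theta}}\big)=O_{D,k}\big(n^{\frac12-\frac1{2(\theta+1)}}\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:complex}]
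Let $\theta$ be given by Lemma~\ref{lem:curves} for the degree $k^{2^{D-1}}$. Applying Lemma~\ref{lem:raise} $D-1$ times, we get
$$f_{D,k}(n)=O_{D,k}\Big(n^{\frac12-\frac1{2(\theta+D-1)}}\Big).$$
Given $X$, choose one member of $\mathcal A_{D,k}$ for each possible intersection with $X$. By Lemma~\ref{lem:traces}, the resulting incidence matrix has $(n+1)^{O_{D,k}(1)}$ rows. Theorem~\ref{thm:MNT} now gives
$$\disc(X,\mathcal A_{D,k})=O_{D,k}\Big(n^{\frac12-\frac1{2(\theta+D-1)}}\sqrt{\log(n+1)}\Big).$$
For $\F=\R$ we have $\theta+D-1<D+\frac23$, and for $\F=\C$ we have $\theta+D-1<D+1$. Both inequalities are strict, so the logarithmic factor is absorbed. This proves both theorems.
\end{proof}

\end{document}
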